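# Rigidity of the conformal radius without holomorphic motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zakeri proved that a holomorphic motion of a pointed disk is trivial exactly when the logarithm of the conformal radius $r(t)$ is harmonic. We remove both the motion and simple connectivity, and we weaken harmonicity. In any Stein family of pointed hyperbolic Riemann surfaces, if $\Delta\log r$ is singular with respect to area, then the family is a product or a Hartogs domain. This follows from a sharp bound for the $\bar t$-derivative of the uniformizing map, proved with no regularity or topological assumptions. For holomorphic motions we determine exactly on which sets the vanishing of $\Delta\log r$ forces triviality, and we find the best upper bound for $-\Delta\log r$.

## 1. Introduction

### 1.1. Setting

Write $\mathbb D_R=\{|z|<R\}$ and $\mathbb D=\mathbb D_1$. A **Stein family** consists of a two-dimensional Stein manifold $X$, a holomorphic submersion $P:X\to\mathbb D$ with connected hyperbolic fibres $X_t$, and a holomorphic section $t\mapsto c_t$. Here "hyperbolic" means covered by the disk. The family is **trivial** if it is isomorphic over $\mathbb D$ to $\mathbb D\times X_0$ with a constant section.

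The fibres may have infinite topological type, and their topology may change with $t$. Hyperbolic domains of the sphere whose boundaries move holomorphically form a Stein family (§5). So does any pseudoconvex domain in $\mathbb D\times\mathbb C$ with connected hyperbolic fibres and a section.

Fix nonzero vectors $e_t\in T_{c_t}X_t$ depending holomorphically on $t$. There is a unique number $r(t)>0$, the **conformal radius**, and a unique universal covering
$$G_t:\mathbb D_{r(t)}\to X_t,\qquad G_t(0)=c_t,\quad G_t'(0)=e_t .$$
Put $\lambda=-\log r$. We rely on the following theorem.

**Theorem (Yamaguchi, Kizuka; [Ki], [B2, Theorem 2.1]).** *In a Stein family, write the Poincaré metric of the fibres in local coordinates $(t,z)$ as $e^{F(t,z)}|dz|$. Then $F$ is plurisubharmonic.*

In particular $\lambda$ is subharmonic. Let $\kappa\ge0$ be the **density of the absolutely continuous part** of the measure $\partial_t\partial_{\bar t}\lambda=\frac14\Delta\lambda$. It does not depend on the choice of $e_t$.

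### 1.2. Previous results

Zakeri [Z] considers disks $U_t\subset\hat{\mathbb C}$ whose boundaries move holomorphically. He proves that the following are equivalent:

- (i) the Riemann maps can be chosen holomorphic in $t$;
- (ii) the motion extends to a motion of the sphere mapping $(U_0,c_0)$ conformally onto $(U_t,c_t)$;
- (iii) the motion is conformally fit;
- (iv) an irrational intrinsic rotation is holomorphic in $t$;
- (v) the motion preserves harmonic measure;
- (vi) $\log r$ is harmonic.

This is the form in which the theorem is applied in recent work such as [BCR].

The closest other results I know are these.

* For pseudoconvex families of disks with real-analytic boundary transverse to the fibres, Yamaguchi's variation formula gives inequality (2) below ([Y]; [B2, proof of Proposition 2.1]).
* Rigidity theorems for Robin constants, Bergman kernels and spans appear in [Y, MY, HMY, HSY]. As far as I know, they concern fibres of finite topological type and assume that the invariant is harmonic everywhere.
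* When the fibre metric is smooth in $t$, Schumacher's elliptic equation links degeneracy of $i\partial\bar\partial F$ to triviality [Sc, C]. Brunella [B1] treats absolutely continuous $i\partial\bar\partial F$ that is degenerate throughout an open subset of the total space.
* Under a holomorphic motion of a disk, $r$ is real-analytic [Ro]. The left side of (2) is the Velling–Kirillov metric. On the universal Teichmüller curve it has a Kähler potential given by the conformal radius (Kirillov–Yuriev, Takhtajan–Teo; see [TT]).

### 1.3. Results

Let $\mathcal H=\{(t,w):t\in\mathbb D,\ |w|<r(t)\}$ and $G(t,w)=G_t(w)$.

**Theorem A.** *Suppose a Stein family has $\kappa=0$ almost everywhere. Then $G:\mathcal H\to X$ is holomorphic, and:*

1. *if at least one fibre is not simply connected, then $\log r$ is harmonic and the family is trivial;*
2. *if all fibres are simply connected, then $G$ is a biholomorphism.*

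*Moreover, a Stein family is trivial if and only if $\log r$ is harmonic.*

The hypothesis holds, for example, if $\log r$ is harmonic off a closed set of area zero. The classification is complete: every finite subharmonic $\lambda$ with singular Laplacian, such as $\log^+|2t|$, occurs in case 2, with $X=\mathcal H$.

As a consequence, (i), (ii) and (vi) extend to a statement with no standing hypothesis on how the domains vary.

**Corollary.** *Let $(U_t,c_t)_{t\in\mathbb D}$ be any family of pointed hyperbolic domains in $\hat{\mathbb C}$, with $c_t$ holomorphic. The following are equivalent.*

- *(I) There are universal coverings $g_t:(\mathbb D,0)\to(U_t,c_t)$ with $g_t(\zeta)$ holomorphic in $(t,\zeta)$.*
- *(II) Some holomorphic motion of $\hat{\mathbb C}$ maps $(U_0,c_0)$ conformally onto $(U_t,c_t)$ for every $t$.*
- *(VI) The set $\{(t,z):z\in U_t\}$ is open and Stein, and $\log r$ is harmonic.*

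The motion is now a conclusion. For disks, it then satisfies all six of Zakeri's conditions.

Theorem A comes from a quantitative estimate. Call coordinates $(t,z)$ **adapted** if the section is $\{z=0\}$ and $e_t=\partial_z$ along it. In adapted coordinates write $G_t(w)=w+\sum_{n\ge2}A_n(t)w^n$.

**Theorem B.** *In every Stein family, $A_n\in L^\infty_{\rm loc}\cap W^{1,p}_{\rm loc}$ for all $1\le p<2$. Define $v_n$ almost everywhere by the identity of formal series*
$$\frac{\partial_{\bar t}G_t(w)}{w\,G_t'(w)}=\sum_{n\ge1}v_n(t)\Big(\frac w{r(t)}\Big)^n. \tag{1}$$
*Then*
$$\sum_{n\ge1}n\,|v_n(t)|^2\le\kappa(t)\qquad\text{for almost every }t. \tag{2}$$

By the chain rule, $|v_n|$ depends neither on the adapted coordinates nor on $e_t$.

**Theorem C.** *Let $(U_t,c_t)$ be pointed hyperbolic domains in $\hat{\mathbb C}$, with $c_t$ holomorphic, whose boundaries undergo a holomorphic motion over $\mathbb D$.*

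1. *The function $r$ is real-analytic, and equality holds in (2) at every $t$.*
2. *We have $\kappa(t)\le4/(1-|t|^2)^2$. The constant $4$ is best possible, even for disks.*
3. *Let $Z\subset\mathbb D$. The condition $\Delta\log r=0$ on $Z$ forces triviality for every such family if and only if $Z$ is not contained in the critical set of a nonconstant bounded holomorphic function on $\mathbb D$. The same criterion holds for families of disks.*

For instance, Zakeri's condition (vi) can be replaced by the vanishing of $\Delta\log r$ at distinct points $t_j$ with $\sum(1-|t_j|)^{1+\varepsilon}=\infty$ for some $\varepsilon>0$. Indeed, for nonconstant bounded $B$ we have $|B'(t)|\le C/(1-|t|)$. By Jensen's formula, $B'$ has $O\big(\frac1{1-s}\log\frac2{1-s}\big)$ zeros in $\mathbb D_s$, so the corresponding sum converges.

**What is new.** To my knowledge, Theorems A and B in this generality and parts 2 and 3 of Theorem C are new. Even for disks, Theorem A weakens harmonicity to singularity, a distinction that does not arise in smooth families. I claim no priority for the special case "harmonic implies trivial" with disk fibres, which is close to the work of Yamaguchi's school. Part 1 of Theorem C is essentially known from [Ro, TT]. I prove it because it shows that (2) is sharp and is needed for parts 2 and 3.

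**Limits of the statements.** In each example the centre is $0$.

* The Stein condition in (VI) is needed. Take $U_t=e^{i\operatorname{Re}t}U_0$ with $U_0$ a square centred at $0$.
* Without a motion, (iv) does not imply triviality. Take the unit ball of $\mathbb C^2$.
* Without simple connectivity, (v) does not imply triviality. Take $U_t=\mathbb D\setminus\{\frac12+\frac t4\}$.
* Theorem C(3) fails for general Stein families. The family $\{|z|<2,\ |z-2t|<3\}$ is constant for $|t|<\frac12$ but is not trivial.

## 2. Regularity in the parameter

A **chart** is a local biholomorphism $H:D\times\Omega\to X$ with $P(H(t,z))=t$, where $D$ and $\Omega$ are disks. It need not be injective.

Write the pull-back of the fibre metric of curvature $-4$ as $e^{F}|dz|$, and put $F^t=F(t,\cdot)$. Then $F$ is finite and plurisubharmonic, and $F_{z\bar z}=e^{2F}$ on each fibre. In an adapted chart, $F^t(0)=\lambda(t)$. Recall that plurisubharmonic functions belong to $W^{1,p}_{\rm loc}$ for $p<2$ [GZ, Chapter 1].

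**Lemma 1.** *Let $D'\Subset D$ and $\Omega''\Subset\Omega'\Subset\Omega$. The function $e^{F^t}$ and each derivative of $F^t$ of positive order are bounded on $\Omega'$, uniformly for $t\in D'$. For $s,t\in D'$ and every $k$,*
$$\|F^t-F^s\|_{C^k(\Omega'')}\le C_k\|F^t-F^s\|_{L^1(\Omega')}. \tag{3}$$

*Proof.* By compactness there is $\eta>0$ such that $H(t,\cdot)$ is injective on $\{|z-z_0|<\eta\}$ for all $(t,z_0)\in D'\times\Omega'$. Lift this map to the universal cover. We obtain a univalent map $f$ into $\mathbb D$ with $f(z_0)=0$ and
$$F^t=\log|f'|-\log(1-|f|^2). \tag{4}$$
Cauchy's estimates bound the derivatives of $f$ at $z_0$. Koebe's distortion theorem bounds $f''/f'$ and its derivatives at $z_0$. This proves the first assertion.

The difference $y=F^t-F^s$ satisfies
$$y_{z\bar z}=Vy,\qquad V=2\int_0^1e^{2\sigma F^t+2(1-\sigma)F^s}\,d\sigma .$$
By the first assertion, $V$ is uniformly bounded in every $C^k(\Omega')$. Interior elliptic estimates give (3). ∎

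Given $t_0$, let $M_\varepsilon$ denote the area mean over $\{|t-t_0|<\varepsilon\}$, and put $d(t)=\|F^t-F^{t_0}\|_{L^1(\Omega')}$. The sub-mean inequality in $t$ and the identity $|y|=2y^+-y$ give
$$M_\varepsilon d\le2M_\varepsilon\int_{\Omega'}(F^t-F^{t_0})^+\,dA\longrightarrow0\qquad(\varepsilon\to0). \tag{5}$$
The limit follows from upper semicontinuity and dominated convergence.

**Lemma 2.** *Each $A_n$ is locally bounded and belongs to $W^{1,p}_{\rm loc}$ for $p<2$. At every $t_0$, we have $M_\varepsilon|A_n-A_n(t_0)|\to0$.*

*Proof.* In an adapted chart let $\phi_t(z)=z+\cdots$ be the inverse germ of $G_t$. Formula (4) holds with $f=\phi_t/r(t)$. The Taylor series of $\log(1-|f|^2)$ has no pure powers of $z$, so
$$\log\phi_t'(z)=2\sum_{j\ge1}\frac{\partial_z^jF^t(0)}{j!}z^j .$$
Hence $A_n$ is a polynomial in the numbers $\partial_z^jF^t(0)$, $1\le j<n$. By Lemma 1 it is locally bounded, and
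$$|A_n(t)-A_n(s)|\le C\|F^t-F^s\|_{L^1(\Omega')}.$$
Since $F\in W^{1,p}_{\rm loc}$, the difference quotients of $A_n$ are locally bounded in $L^p$ for $1<p<2$. Thus $A_n\in W^{1,p}_{\rm loc}$. The last assertion follows from (5). ∎

Call $t_0$ **regular** if the following three conditions hold.

* **(R1)** For every chart with $t_0\in D$ and every $\Omega'\Subset\Omega$, the quantity $M_\varepsilon\int_{\Omega'}|\nabla F|^{3/2}dA(z)$ stays bounded as $\varepsilon\to0$. Here $\nabla$ is the gradient in $(t,z)$.
* **(R2)** The function $\lambda$ and all the $A_n$ are approximately differentiable at $t_0$.
* **(R3)** The limit $\kappa(t_0)=\lim_{\varepsilon\to0}(\frac14\Delta\lambda)(\{|t-t_0|<\varepsilon\})/\pi\varepsilon^2$ exists and is finite.

Almost every point is regular. For (R1), apply Lebesgue's differentiation theorem in countably many relatively compact coordinate boxes covering $X$. This suffices, because a change of chart composes $F$ with a local biholomorphism preserving $t$ and adds a smooth function.

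For (R2), Sobolev functions are approximately differentiable almost everywhere, and their approximate and weak derivatives agree almost everywhere [EG, §6.1]. The condition does not depend on the adapted chart, since the new coefficients are polynomials in the old ones with coefficients holomorphic in $t$. Condition (R3) is the differentiation theorem for measures.

At a regular point we define $v_n(t_0)$ by (1), using approximate derivatives.

From now on, when working at one point $t_0$, we translate the parameter so that $t_0=0$. We also multiply $e_t$ by a positive constant so that $r(0)=1$. Neither operation changes $\kappa$ or $v_n$ at that point.

**Lemma 3.** *For every $R<1$ there is an adapted chart $H:D\times\mathbb D_R\to X$, with $0\in D$, such that $H(0,z)=G_0(z)$.*

*Proof.* By Cartan's Theorem B, there is a holomorphic vector field $\xi$ on $X$ with $dP(\xi)=\partial_t$. Fix $R'\in(R,1)$. Flowing $G_0(z)$ along $\xi$ for time $t$ defines a chart $H_1(t,z)$ for $|z|<R'$ and small $t$. In this chart the section is $z=z_0(t)$ and $e_t=m(t)\partial_z$, with $z_0,m$ holomorphic, $z_0(0)=0$ and $m(0)=1$. Put $H(t,z)=H_1(t,z_0(t)+m(t)z)$ for small $t$. ∎

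## 3. The second variation and Theorem B

Let $0$ be a regular point, normalized as above. Fix $0<\rho<R<1$ and the chart of Lemma 3. Let $\langle\cdot\rangle$ denote the mean over the circle $|z|=\rho$, and put
$$E=\frac{1+\rho^2}{1-\rho^2}.$$
For a continuous complex function $a$ on this circle, define
$$S_a(t)=\big\langle F(t,ze^{a(z)t})\big\rangle,\qquad Q(a)=\lim_{\varepsilon\to0}\frac2{\varepsilon^2}\big(M_\varepsilon S_a-S_a(0)\big).$$
For each $z$, the function $t\mapsto F(t,ze^{a(z)t})$ is subharmonic. Therefore $Q(a)\ge0$ whenever the limit exists.

**Proposition 4.** *The limit $Q(a)$ exists for every $a$. The series $q(z)=-\sum_{n\ge1}n(n+E)v_n(0)z^n$ converges near $\overline{\mathbb D}_\rho$. There is a continuous $a_0$ such that, for every continuous $b$,*
$$Q(a_0+b)=E\kappa(0)-\sum_{n\ge1}n(n+E)|v_n(0)|^2\rho^{2n}+\operatorname{Re}\langle bq\rangle+\frac{E^2-1}4\langle|b|^2\rangle. \tag{6}$$

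The proof needs only first derivatives of the $A_n$. Averaging over the circle removes every term that would involve their second derivatives.

*Proof.* Choose $\rho<R_1<R_2<R_3<R$, and let $d(t)=\|F^t-F^0\|_{L^1(\mathbb D_{R_3})}$.

**Step 1: the size of $d$.** The function $d$ belongs to $W^{1,3/2}$ near $0$, and $|\nabla d|\le\int_{\mathbb D_{R_3}}|\nabla F|\,dA$. By (R1) and Hölder's inequality, $M_\varepsilon|\nabla d|^{3/2}=O(1)$. The Sobolev–Poincaré inequality in the plane gives
$$\big(M_\varepsilon|d-M_\varepsilon d|^3\big)^{1/3}\le C\varepsilon .$$
In particular $|M_{\varepsilon/2}d-M_\varepsilon d|\le4C\varepsilon$. Summing over dyadic scales and using (5), we get $M_\varepsilon d=O(\varepsilon)$. Hence
$$M_\varepsilon(d^3)=O(\varepsilon^3). \tag{7}$$

**Step 2: the lifted chart to first order.** Define $f_t:(\mathbb D_R,0)\to(\mathbb D,0)$ by $G_t(r(t)f_t(z))=H(t,z)$. Then $f_0(z)=z$, and (4) holds with $f=f_t$. Consequently
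$$f_t'(0)=e^{F^t(0)},\qquad \frac{f_t''(0)}{f_t'(0)}=2\partial_zF^t(0),\qquad \mathcal Sf_t=2\big(\partial_z^2F^t-(\partial_zF^t)^2\big),$$
where $\mathcal S$ is the Schwarzian derivative. By Lemma 1, these data differ from those of the identity by $O(d(t))$, uniformly on $\mathbb D_{R_2}$.

The functions $y_2=(f_t')^{-1/2}$, with $y_2(0)>0$, and $y_1=f_ty_2$ solve $y''+\frac12(\mathcal Sf_t)y=0$. So for $d(t)\le1$ we have $y_1=z+O(d(t))$ and $y_2=1+O(d(t))$ on $\mathbb D_{R_2}$. Fix a small $\delta>0$. When $d(t)\le\delta$ we can therefore write
$$f_t(z)=z\,e^{u^t(z)},\qquad \sup_{\mathbb D_{R_2}}|u^t|\le Cd(t),\qquad u^t(0)=\lambda(t),$$
with $u^t$ holomorphic. When $d(t)>\delta$, put $u^t=0$. By (7), this exceptional set has density zero at $0$.

Write $u^t=\sum_{n\ge0}u_n(t)z^n$. Off the exceptional set, the inverse germ of $G_t$ is
$$\phi_t(z)=z\exp\sum_{n\ge1}u_n(t)z^n .$$
So there $u_0=\lambda$, and each $u_n$ with $n\ge1$ is a polynomial in the $A_j$. By (R2), each $u_n$ has an approximate differential $\alpha_nt+\beta_n\bar t$ at $0$. Since $G_0$ is the identity in our chart, differentiating $G_t\circ\phi_t=\mathrm{id}$ gives
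$$\beta_n=-v_n(0)\qquad(n\ge1).$$

The functions $\tau\mapsto u_n(\varepsilon\tau)/\varepsilon$ converge in measure on $\mathbb D$ to $\alpha_n\tau+\beta_n\bar\tau$. By (7) and Cauchy's estimates, their $L^3$ norms are at most $CR_2^{-n}$. Hence they converge in $L^2$, and $|\alpha_n|+|\beta_n|\le C'R_2^{-n}$. Put $\alpha=\sum\alpha_nz^n$ and $\beta=\sum\beta_nz^n$. Summing over $n$ by dominated convergence gives
$$M_\varepsilon\sup_{\mathbb D_{R_1}}|u^t-t\alpha-\bar t\beta|^2=o(\varepsilon^2). \tag{8}$$
The same estimate holds for each $z$-derivative on $|z|=\rho$.

**Step 3: expansion.** Let $\vartheta=z\partial_z$ and $\psi(s)=s-\log(1-e^{2s})$. Then $\psi'(\log\rho)=E$ and $\psi''(\log\rho)=E^2-1$. For $d(t)\le\delta$ and $u=u^t$, formula (4) reads
$$F(t,z)+\log|z|=\log|1+\vartheta u|+\psi(\log|z|+\operatorname{Re}u).$$
Evaluate at $ze^{at}$, where $|z|=\rho$. Up to errors $O(|t|^3+d(t)^3)$, the two terms on the right are
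$$\operatorname{Re}\Big[\vartheta u+at\,\vartheta^2u-\tfrac12(\vartheta u)^2\Big]$$
and
$$\psi(\log\rho)+E\operatorname{Re}\big[at+u+at\,\vartheta u\big]+\frac{E^2-1}2\big(\operatorname{Re}(at+u)\big)^2 ,$$
where $u$ and its derivatives are now evaluated at $z$.

We have $\langle\vartheta u\rangle=\langle(\vartheta u)^2\rangle=0$ and $\langle u\rangle=\lambda(t)$. Therefore
$$\begin{aligned}S_a(t)-S_a(0)={}&E\lambda(t)+(E-1)\operatorname{Re}\big(t\langle a\rangle\big)+\operatorname{Re}\big\langle at\,(\vartheta^2+E\vartheta)u^t\big\rangle\\&+\frac{E^2-1}2\Big\langle\big(\operatorname{Re}(at+u^t)\big)^2\Big\rangle+O\big(|t|^3+d(t)^3\big).\end{aligned}\tag{9}$$
This also holds when $d(t)>\delta$. In that case (3) shows that the left side and every explicit term are $O(1+d(t))$, which is $O(d(t)^3)$.

**Step 4: averaging in $t$.** Apply $2\varepsilon^{-2}M_\varepsilon$ to (9). The error tends to $0$ by (7). Since $\lambda(0)=0$, Jensen's formula and (R3) give $2\varepsilon^{-2}M_\varepsilon\lambda\to\kappa(0)$. By (8), we may replace $u^t$ by $t\alpha+\bar t\beta$ in the two terms containing it.

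Now $M_\varepsilon t=M_\varepsilon t^2=0$ and $M_\varepsilon|t|^2=\varepsilon^2/2$. Also $(\vartheta^2+E\vartheta)\beta=q$, and
$$\operatorname{Re}(at+t\alpha+\bar t\beta)=\operatorname{Re}\big(t(a+\alpha+\bar\beta)\big).$$
We obtain
$$Q(a)=E\kappa(0)+\operatorname{Re}\langle aq\rangle+\frac{E^2-1}4\big\langle|a+\alpha+\bar\beta|^2\big\rangle .$$
Take $a_0=-\alpha-\bar\beta$. Since $\langle\alpha q\rangle=0$ and $\langle\bar\beta q\rangle=\sum n(n+E)|v_n(0)|^2\rho^{2n}$, this is (6). ∎

**Proof of Theorem B.** The regularity assertion is Lemma 2. At a regular point, $Q(a_0)\ge0$ and (6) give $\sum n|v_n|^2\rho^{2n}\le\kappa$. Let $\rho\to1$. ∎

## 4. Proof of Theorem A and the Corollary

We begin with an observation on deck transformations. Suppose a family of universal coverings, defined on disks centred at $0$, is jointly holomorphic. It is then a local biholomorphism between the total spaces. Let $\gamma$ be a deck transformation at $t_0$. Composing with the local inverse near $(t_0,\gamma(0))$ extends the germ of $\gamma$ at $0$ to a holomorphic family of germs $\gamma_t$ that preserve the covering maps. Each $\gamma_t$ is the germ of a deck transformation, hence of a Möbius map. A Möbius map is determined by its 2-jet. So **$\gamma$ extends, near $t_0$, to a holomorphic family of Möbius maps that are deck transformations.**

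**Lemma 5.** *Let $g_t:(\mathbb D,0)\to(X_t,c_t)$ be a jointly holomorphic family of universal coverings over a disk $D$. Then the family is trivial over $D$. The Stein property is not needed here.*

*Proof.* Extend a deck transformation $\gamma$ of $g_{t_0}$ to $\gamma_t$ as above. For $|\zeta|=1$, the holomorphic function $t\mapsto\gamma_t(\zeta)$ has modulus one, so it is constant. Thus $g_t\circ\gamma=g_t$ near $t_0$, and hence on $D$ by the identity theorem. Since $t_0$ is arbitrary, the deck group is independent of $t$. The map $(t,g_{t_0}(\zeta))\mapsto g_t(\zeta)$ is the required isomorphism. ∎

**Proof of Theorem A.** Assume $\kappa=0$ almost everywhere.

*The map $G$ is holomorphic.* By Theorem B, $\partial_{\bar t}A_n=0$ weakly. By Weyl's lemma, $A_n$ agrees almost everywhere with a holomorphic function. By the last assertion of Lemma 2, it agrees with that function everywhere.

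Embed $X$ as a closed submanifold of $\mathbb C^N$. Then $G_t(w)=\sum C_n(t)w^n$ for $|w|<r(t)$, with $C_n:\mathbb D\to\mathbb C^N$ holomorphic. Take an injective adapted chart on $D\times\mathbb D_\eta$ with relatively compact image. The lift $\phi_t$ is univalent on $\mathbb D_\eta$, so its image contains $\mathbb D_{\eta/4}$ by Koebe's theorem. Hence $G$ is bounded on $D\times\mathbb D_{\eta/4}$.

The subharmonic functions $\frac1n\log\|C_n\|$ are therefore locally uniformly bounded above. Their upper limit is at most the upper semicontinuous function $\lambda$. By Hartogs' lemma the series converges locally uniformly on the open set $\mathcal H$. So $G$ is a surjective local biholomorphism. This proves assertion 2.

*Harmonicity gives triviality.* If $\lambda$ is harmonic on a disk $D$, write $r=|h|$ with $h$ holomorphic on $D$. Lemma 5, applied to $g_t(\zeta)=G_t(h(t)\zeta)$, shows that the family is trivial over $D$. Conversely, in a trivial family $e_t=m(t)e_0$ with $m$ holomorphic and nonvanishing, so $r=r(0)/|m|$. This proves the final assertion of the theorem.

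*Multiply connected fibres.* Let $W$ be the set of $t$ for which $X_t$ is not simply connected, and suppose $W\ne\emptyset$. For $t_0\in W$, extend a nontrivial deck transformation of $G_{t_0}$ to a holomorphic family $\gamma_t$. Then $\gamma_t(0)\ne0$ near $t_0$, so $W$ is open. Since $\gamma_t$ commutes with reflection in the circle $|w|=r(t)$,
$$\frac{\gamma_t(\infty)}{\gamma_t(0)}=\frac{r(t)^2}{|\gamma_t(0)|^2}.$$
The left side is holomorphic and the right side is real, so both are constant. Thus $\lambda$ is harmonic on $W$, and the family is locally trivial over $W$.

It remains to show that $W=\mathbb D$. Otherwise a component $W_0$ of $W$ has a boundary point $t_*\in\mathbb D\setminus W$. The pointed fibres over $W_0$ are all isomorphic. So there is a fixed $\sigma\in(0,1)$ such that, for each $t\in W_0$, some point $p_t$ satisfies
$$|p_t|=\sigma r(t),\qquad G_t(p_t)=c_t .$$
A connected set with more than one point is non-thin at every point of its closure [Ra, Theorem 3.8.3]. Hence $\limsup_{W_0\ni t\to t_*}\lambda(t)=\lambda(t_*)$, and we can choose $t_j\to t_*$ in $W_0$ with $r(t_j)\to r(t_*)$.

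Along a subsequence, $p_{t_j}\to p$ with $|p|=\sigma r(t_*)$. Continuity of $G$ gives $G_{t_*}(p)=c_{t_*}=G_{t_*}(0)$. So $G_{t_*}$ is not injective, which contradicts $t_*\notin W$. This proves assertion 1. ∎

**Proof of the Corollary.** We use Słodkowski's theorem [Sl]: every holomorphic motion over $\mathbb D$ of a subset of the sphere extends to a holomorphic motion of the sphere.

If (I) holds, Lemma 5 shows that $g_t\circ g_0^{-1}$ is a well-defined holomorphic motion of $U_0$ by conformal maps. Extending it gives (II).

If (II) holds, the motion is continuous and separately holomorphic on $\mathbb D\times U_0$. So the total space is open and is a trivial family, biholomorphic to the Stein manifold $\mathbb D\times U_0$. This gives (VI).

Finally, (VI) implies (I) by Theorem A. ∎

## 5. Holomorphic motions: proof of Theorem C

### 5.1. Preliminaries

Apply a holomorphic family of Möbius maps so that $c_t=0$ and $\infty$ is a boundary point fixed by the motion. Take $e_t=\partial_z$. Extend the motion of $\partial U_0\cup\{0\}$ to a motion $\Phi_t$ of the sphere. Then $\Phi_t(U_0)=U_t$.

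The total space is a component of the complement, in $\mathbb D\times\mathbb C$, of a closed union of holomorphic graphs. It is therefore pseudoconvex, and we have a Stein family.

We use two standard facts. The Beltrami coefficient of a holomorphic motion of the sphere depends holomorphically on $t$ [BR]. Conversely, normalized solutions of the Beltrami equation depend holomorphically on the coefficient [A, Chapter V]. For a coefficient $t\mu+o(t)$, their derivative at $t=0$ is
$$-\frac1\pi\int\mu(\eta)\,N(\eta,\zeta)\,dA(\eta). \tag{10}$$
For solutions fixing $0,1,\infty$, the kernel is $N=\frac1{\eta-\zeta}-\frac\zeta{\eta-1}+\frac{\zeta-1}\eta$. For compactly supported coefficients, and solutions that fix $0$ and equal $\zeta+O(1)$ at infinity, it is $N=\frac1{\eta-\zeta}-\frac1\eta$.

The next construction is the usual complexification of Ahlfors and Bers. Let $g(\zeta)=G_0(r(0)\zeta)$, and let $\nu_t$ be the Beltrami coefficient of $\Phi_t\circ g$ on $\mathbb D$. By the Schwarz lemma, $\|\nu_t\|_\infty\le|t|$. Write $\nu^*(\zeta)=\overline{\nu(1/\bar\zeta)}\,\zeta^2/\bar\zeta^2$. Let $h_{t,s}$ fix $0,1,\infty$ and have coefficient $\nu_t$ in $\mathbb D$ and $(\nu_{\bar s})^*$ outside. It depends holomorphically on $(t,s)\in\mathbb D^2$. The map
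$$\Pi_{t,s}=\Phi_t\circ g\circ h_{t,s}^{-1}:h_{t,s}(\mathbb D)\to U_t$$
is a holomorphic covering, and it is jointly continuous in all variables.

It is also jointly holomorphic. Indeed, its divided differences at the points $h_{t,s}(\zeta_j)$, for distinct $\zeta_j\in\mathbb D$, are holomorphic in $(t,s)$. As the $\zeta_j$ tend to $\zeta$, they converge locally uniformly to the Taylor coefficients at $h_{t,s}(\zeta)$.

By symmetry, $h_{t,\bar t}(\mathbb D)=\mathbb D$. Put $\ell(t,s)=\Pi_{t,s}'(0)$. Then
$$r(t)=|\ell(t,\bar t)|,\qquad G_t(w)=\Pi_{t,\bar t}\big(w/\ell(t,\bar t)\big). \tag{11}$$
So $r$, the $A_n$ and $F$ are real-analytic. Every point is regular, and (2) holds everywhere.

We can move any parameter to $0$ by an automorphism $T$ of $\mathbb D$ and rebase the motion there. Both sides of (2) are multiplied by $|T'|^2$. So it suffices to prove parts 1 and 2 at $t=0$.

### 5.2. Equality in (2)

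First we show that $\kappa(0)\le C_0$ for an absolute constant $C_0$. The number $\ell(t,s)/\ell(t,0)$ is the derivative at $0$ of the conformal map
$$h_{t,0}\circ h_{t,s}^{-1}:h_{t,s}(\mathbb D)\to h_{t,0}(\mathbb D).$$
Its modulus is a ratio of conformal radii. For $|t|,|s|\le\frac12$, the maps $h_{t,s}$ lie in the compact family of normalized $3$-quasiconformal maps. So the pluriharmonic function $L=\log|\ell(t,s)/\ell(t,0)|$ is bounded there by an absolute constant, and so are its second derivatives at the origin. Since $\log r(t)-L(t,\bar t)$ is harmonic, the claim follows.

Now use the normalization and chart of §3. For $|z|=\rho$, the section traced by $\Phi_t$ through the point $H(0,z)$ has the form $t\mapsto z\exp(a(z)t+O(t^2))$, with $a$ continuous. Since $F$ is smooth, $Q(a)$ is the mean over $z$ of $\partial_t\partial_{\bar t}F$ along these sections at $t=0$. Each of these numbers is $\kappa(0)$ for the same domains with a different holomorphic centre. Hence $Q(a)\le C_0$.

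The last two terms of (6) add up to at least $-\langle|q|^2\rangle/(E^2-1)$. Therefore
$$\kappa(0)\le\frac{C_0}E+\sum_{n\ge1}n|v_n(0)|^2\;\rho^{2n}\Big[1+\frac nE+\frac nE\Big(1+\frac nE\Big)^2\frac{E^2}{E^2-1}\Big].$$
Let $\rho\to1$, so that $E\to\infty$. Since $\rho^2=\frac{E-1}{E+1}\le e^{-2/E}$, the factor $\rho^{2n}[\cdots]$ is bounded uniformly in $n$ for $E\ge2$. It tends to $1$ for each $n$, and $\sum n|v_n(0)|^2<\infty$ by (2). Dominated convergence gives $\kappa(0)\le\sum n|v_n(0)|^2$. This proves part 1.

### 5.3. The upper bound

Let $\dot\nu=\partial_t\nu_t|_{t=0}$, so that $\|\dot\nu\|_\infty\le1$. Differentiating $\Pi_{0,s}\circ h_{0,s}=g$ at $s=0$ gives $\partial_s\Pi=-g'\,\partial_sh$. By (1) and (11), $-v_n(0)$ is thus the coefficient of $\zeta^{n+1}$ in $\partial_sh$. Formula (10) and the substitution $\eta=1/\bar\zeta$ give
$$v_n(0)=\frac1\pi\int_{|\eta|>1}\frac{\dot\nu^*(\eta)}{\eta^{n+2}}\,dA=\overline{\frac1\pi\int_{\mathbb D}\dot\nu(\zeta)\,\zeta^{n-2}\,dA}\qquad(n\ge1). \tag{12}$$

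Let $p(\zeta)=\sum_{n\ge1}p_n\zeta^{n-1}$ be a polynomial. Two applications of the Cauchy–Schwarz inequality give
$$\Big|\sum p_n\overline{v_n(0)}\Big|\le\frac1\pi\int_{\mathbb D}\frac{|p|}{|\zeta|}\,dA\le2\int_0^1\Big(\sum|p_n|^2x^{2n-2}\Big)^{1/2}dx\le2\Big(\sum\frac{|p_n|^2}{2n-1}\Big)^{1/2}.$$
By duality, $\sum(2n-1)|v_n(0)|^2\le4$. Part 1 now gives $\kappa(0)\le4$.

For sharpness take $U_t=\Phi_t(\mathbb D)$, where $\Phi_t(z)=z+2t|z|+t^2\bar z$. This is a holomorphic motion, because $\Phi_t(\xi^2)=(\xi+t\bar\xi)^2$. Its Beltrami coefficient is $tz/|z|$. So $v_1(0)=2$ by (12), and $\kappa(0)=4$. This proves part 2.

### 5.4. The zero set of $\kappa$

Let $k_t$ be the multiple of $h_{t,0}$ with $k_t(\zeta)=\zeta+O(1)$ at infinity, and put $\Omega_t=k_t(\mathbb D)$. The covering $\Pi_{t,0}$ shows that the conformal radius of $(\Omega_t,0)$ equals $r(t)$ times the modulus of a nonvanishing holomorphic function. So the family $(\Omega_t,0)$ has the same $\kappa$.

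For fixed $|\zeta|>1$, the function $t\mapsto k_t(\zeta)$ is holomorphic. It is bounded on $\mathbb D$, by Koebe's growth theorem applied to $1/k_t(1/z)$.

We claim that
$$\kappa(t_0)=0\quad\Longrightarrow\quad\partial_tk_t(\zeta)|_{t=t_0}=0\ \text{ for all }|\zeta|>1. \tag{13}$$
Let $\mu$ be the derivative at $t_0$ of the Beltrami coefficient of $k_t\circ k_{t_0}^{-1}$. It vanishes almost everywhere outside $\Omega_{t_0}$. Apply (2) and (12) to this motion, based at $t_0$. They show that the pull-back of $\mu$ by a Riemann map $(\mathbb D,0)\to(\Omega_{t_0},0)$ annihilates $\zeta^{n-2}d\zeta^2$ for all $n\ge1$.

Polynomials are dense in the space of integrable holomorphic functions on $\mathbb D$, and the pairing of Beltrami and quadratic differentials is conformally invariant. So $\mu$ annihilates every integrable quadratic differential on $\Omega_{t_0}$ that is holomorphic apart from a simple pole at $0$. In particular,
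$$\int\mu(\eta)\Big(\frac1{\eta-\xi}-\frac1\eta\Big)dA(\eta)=0\qquad(\xi\notin\overline{\Omega_{t_0}}).$$
Taking $\xi=k_{t_0}(\zeta)$ and using (10) proves (13).

Suppose now that $\kappa=0$ on $Z$, and that $Z$ is not contained in the critical set of any nonconstant bounded holomorphic function. By (13), $k_t(\zeta)=k_0(\zeta)=\zeta$ for all $t$ and all $|\zeta|>1$. Hence $\Omega_t=\mathbb D$ and $\kappa\equiv0$. Since $\log r$ is smooth, it is harmonic, and the family is trivial by Theorem A.

Conversely, suppose $B:\mathbb D\to\mathbb D$ is holomorphic and nonconstant, with $B'=0$ on $Z$. Take $U_t=\mathbb D$, $c_t=B(t)$ and the constant motion of the boundary. Then $r=1-|B|^2$, so
$$\kappa=\frac{|B'|^2}{(1-|B|^2)^2}.$$
This vanishes on $Z$ but not identically, so the family is not trivial. This proves part 3. ∎
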